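\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Determining $GL(3)$ forms by the large sieve]{Determining $GL(3)$ Hecke-Maass forms\\ by the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munshi and Sengupta proved that a Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb{Z})$ is determined by the values $L(\tfrac12,\pi\otimes\chi)$, where $\chi$ runs over the primitive Dirichlet characters. We give a short proof in which one application of the classical large sieve replaces all the estimates for Kloosterman sums and their relatives.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Luo and Ramakrishnan \cite{LR} showed that a holomorphic newform can be recovered from the central values of its twisted $L$-functions. For self-dual forms on $GL(3)$ this was done by Chinta and Diaconu \cite{CD}, using quadratic twists and multiple Dirichlet series (see also \cite{KL}). Munshi and Sengupta \cite{MS} then treated all Maass forms of full level, self-dual or not. The purpose of this note is to give a simple proof of their theorem.

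\begin{theorem}[Munshi and Sengupta]
\label{mthm}
If the Hecke-Maass cusp forms $\pi_1$ and $\pi_2$ for $SL(3,\mathbb{Z})$ satisfy
$$
L(\tfrac12,\pi_1\otimes\chi)=L(\tfrac12,\pi_2\otimes\chi)
$$
for every primitive Dirichlet character $\chi$, then $\pi_1=\pi_2$.
\end{theorem}

Like \cite{LR} and \cite{MS}, we read off the Hecke eigenvalues $\lambda_\pi(\ell,1)$ from a twisted first moment. The simplification comes from the choice of the family. Fix an integer $\ell\geq 1$. For large $k$, let $R$ be the product of the $k$ smallest primes which are $1\bmod 3$ and do not divide $\ell$. Choose one character of order three modulo each of these primes. For $r\mid R$, let $\psi_r$ be the product of the characters chosen at the primes dividing $r$, with $\psi_1=1$. Then $\psi_r$ is primitive modulo $r$, and it is even because its cube is principal. Put
$$
P=R^{12},\qquad
\mathcal{X}=\{\chi\bmod p:\ \chi\text{ even and primitive},\ p\text{ prime},\ P<p\leq 2P\}.
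$$
Since $p>R$, each product $\chi\psi_r$ is an even primitive character modulo $pr$.

\begin{proposition}
\label{prop}
For every Hecke-Maass cusp form $\pi$ for $SL(3,\mathbb{Z})$ and every $\ell\geq 1$,
$$
\lim_{k\to\infty}\;\frac{1}{2^k|\mathcal{X}|}\sum_{\chi\in\mathcal{X}}\;\sum_{r\mid R}L(\tfrac12,\pi\otimes\chi\psi_r)\,\bar\chi(\ell)\bar\psi_r(\ell)=\frac{\lambda_\pi(\ell,1)}{\sqrt{\ell}}.
$$
\end{proposition}

The difficulty in such a moment is the second term of the approximate functional equation, which carries the root number. As $\psi_r$ is cubic, $\chi$ and $r$ interact in the root number only through the factor $\chi(r)^3$. So the second term is a character sum over the fractions $n/r^3$. These fractions are distinct, and the large sieve gives square-root cancellation over the $2^k$ values of $r$. We let $r$ run over the divisors of a single number so that the fractions have a small common denominator.

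The use of factorizable moduli in this problem is due to Luo \cite{Luo}. His method turns the root numbers into hyper-Kloosterman sums, and then applies the Cauchy inequality, Poisson summation and Deligne's estimates. It underlies \cite{MS}, as well as the later work in degree four of Radziwi\l\l\ and Yang \cite{RY} and of Li, Li and Lin \cite{LLL}. Blomer and Li \cite{BL} evaluate the first moment over all moduli by solving a shifted convolution problem. The work closest to ours in technique is that of Ghosh and Mitra \cite{GM}. They twist by products of two cubic characters, for which the root number splits completely, and they avoid hyper-Kloosterman sums by means of a cubic large sieve. For tempered $\pi$ on $GL(3)$ this gives a first moment when $\mathrm{Re}(s)>2/3$. We reach the centre, for every $\pi$, by making only the small factor cubic and exploiting the remaining factor $\chi(r)^3$. Unlike \cite{MS}, we do not obtain a power saving in the moment, but the theorem needs only the limit.

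Let us deduce Theorem~\ref{mthm}. The family in Proposition~\ref{prop} does not depend on $\pi$, so the hypothesis gives $\lambda_{\pi_1}(\ell,1)=\lambda_{\pi_2}(\ell,1)$ for all $\ell\geq 1$. Thus $L(s,\pi_1)$ and $L(s,\pi_2)$ have the same Euler factor at every prime. By strong multiplicity one \cite[\S 12.6]{G}, this forces $\pi_1=\pi_2$.

\begin{remark}
It is enough to assume that $L(\tfrac12,\pi_1\otimes\chi)=cL(\tfrac12,\pi_2\otimes\chi)$, with $c$ a constant, for all but finitely many even primitive $\chi$ of square-free conductor. Indeed, the conductors in our family are square-free and exceed $P$, and the case $\ell=1$ gives $c=1$.
\end{remark}

%=====================================================================
\section{The set up}

Write $\lambda(n)=\lambda_\pi(n,1)$, normalized so that $\lambda(1)=1$. Implied constants may depend on $\pi$ and $\ell$, and $k$ is so large that $R>8\ell$. We need two standard facts about $\pi$.

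The first is the functional equation \cite[\S 7.1]{G}. Let $\xi$ be an even primitive character modulo $q$, and put
$$
L(s,\pi\otimes\xi)=\sum_{n=1}^\infty\frac{\lambda(n)\xi(n)}{n^s}\quad(\mathrm{Re}(s)>1),\qquad
\varepsilon(\xi)=\frac{1}{\sqrt q}\sum_{a\bmod q}\xi(a)e^{2\pi ia/q}.
$$
Recall that $|\varepsilon(\xi)|=1$. The function $\Lambda(s,\pi\otimes\xi)=q^{3s/2}\gamma(s)L(s,\pi\otimes\xi)$ is entire and bounded in vertical strips, and
\begin{align}
\label{fe}
\Lambda(s,\pi\otimes\xi)=\varepsilon(\xi)^3\Lambda(1-s,\tilde\pi\otimes\bar\xi).
\end{align}
Here $\gamma(s)=\prod_{j=1}^3\Gamma_{\mathbb R}(s-\alpha_j)$, and the dual form $\tilde\pi$ has coefficients $\overline{\lambda(n)}$ and gamma factor $\tilde\gamma(s)=\prod_{j=1}^3\Gamma_{\mathbb R}(s+\alpha_j)$. The parameters $\alpha_j$ depend only on $\pi$, and they satisfy the local bound $|\mathrm{Re}(\alpha_j)|<\frac12$ (see \cite[Appendix]{RS}).

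The second is that the Rankin-Selberg series $\sum_{m,n}|\lambda_\pi(n,m)|^2(m^2n)^{-s}$ converges for $s>1$ and has a simple pole at $s=1$ \cite[\S 7.4]{G}. Keeping the terms with $m=1$ and taking $s=1+1/\log x$, we obtain
\begin{align}
\label{rs}
\sum_{n\leq x}\frac{|\lambda(n)|^2}{n}\ll\log x\qquad(x\geq 2).
\end{align}

For $X>0$, integrate $\Lambda(\frac12+s,\pi\otimes\xi)(q^{3/2}/X)^s/s$ along $\mathrm{Re}(s)=3$, move the line to $\mathrm{Re}(s)=-3$, and apply \eqref{fe}. The result is the usual approximate functional equation
\begin{align}
\label{afe}
L(\tfrac12,\pi\otimes\xi)=\sum_{n=1}^\infty\frac{\lambda(n)\xi(n)}{\sqrt n}V\Bigl(\frac{nX}{q^3}\Bigr)+\varepsilon(\xi)^3\sum_{n=1}^\infty\frac{\overline{\lambda(n)}\,\bar\xi(n)}{\sqrt n}W\Bigl(\frac nX\Bigr),
\end{align}
in which
$$
V(y)=\frac{1}{2\pi i}\int_{(3)}\frac{\gamma(\frac12+s)}{\gamma(\frac12)}\,y^{-s}\frac{\mathrm ds}{s},\qquad
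W(y)=\frac{1}{2\pi i}\int_{(3)}\frac{\tilde\gamma(\frac12+s)}{\gamma(\frac12)}\,y^{-s}\frac{\mathrm ds}{s}.
$$
Note that the weight in the second sum does not involve $q$. Moving these two contours far to the right, or slightly to the left of $s=0$, shows that for every $A>0$
\begin{align}
\label{vw}
V(y),\,W(y)\ll_A(1+y)^{-A},\qquad \lim_{y\to0}V(y)=1.
\end{align}

We apply \eqref{afe} to $\xi=\chi\psi_r$, and set
$$
X=R^{20},\qquad N=R^{21}.
$$
Since $q=pr\leq 2R^{13}$, we have $q^3/X\leq 8R^{19}\leq X$. Hence both weights in \eqref{afe} are $O((X/n)^{43})$. Also $|\lambda(n)|/\sqrt n\ll n$ by \eqref{rs}, so the terms with $n>N$ contribute $O(X^{43}N^{-41})=O(1/R)$. The average in Proposition~\ref{prop} is therefore
\begin{align}
\label{split}
\mathfrak F+\mathfrak S+O(1/R),
\end{align}
where, with $p$ denoting the modulus of $\chi$,
\begin{align}
\label{f}
\mathfrak F&=\frac{1}{2^k|\mathcal X|}\sum_{\chi\in\mathcal X}\sum_{r\mid R}\sum_{n\leq N}\frac{\lambda(n)}{\sqrt n}\,\chi(n)\bar\chi(\ell)\,\psi_r(n)\bar\psi_r(\ell)\,V\Bigl(\frac{nX}{p^3r^3}\Bigr),\\
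\label{s}
\mathfrak S&=\frac{1}{2^k|\mathcal X|}\sum_{\chi\in\mathcal X}\sum_{r\mid R}\sum_{n\leq N}\frac{\overline{\lambda(n)}}{\sqrt n}\,\varepsilon(\chi\psi_r)^3\,\bar\chi(n\ell)\bar\psi_r(n\ell)\,W\Bigl(\frac nX\Bigr).
\end{align}

%=====================================================================
\section{Character sums}

There are $(p-3)/2$ even primitive characters modulo an odd prime $p$. So Chebyshev's estimate for the number of primes in $(P,2P]$ gives
\begin{align}
\label{size}
|\mathcal X|\gg P^2/\log R.
\end{align}
For the first term we need only orthogonality.

\begin{lemma}
\label{lem-orth}
If $1\leq n\leq N$ and $n\neq\ell$, then
$$
\sum_{P<p\leq 2P}\;\Bigl|\sum_{\substack{\chi\bmod p\\ \chi\in\mathcal X}}\chi(n)\bar\chi(\ell)\Bigr|\leq 3P.
$$
\end{lemma}

\begin{proof}
As $p>\ell$, the sum of $\chi(n)\bar\chi(\ell)$ over all even characters modulo $p$ is $(p-1)/2$ if $n\equiv\pm\ell\bmod p$, and is zero otherwise. The integers $n\pm\ell$ are non-zero and less than $P^2$ in absolute value, so each has at most one prime factor $p>P$. These primes contribute at most $2P$. Removing the principal character changes each of the at most $P$ inner sums by at most $1$.
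\end{proof}

For the second term we need the following identity, which is the reason for taking $\psi_r$ cubic.

\begin{lemma}
\label{lem-root}
For $\chi\in\mathcal X$ and $r\mid R$ we have
$$
\varepsilon(\chi\psi_r)^3=\varepsilon(\chi)^3\varepsilon(\psi_r)^3\chi(r)^3.
$$
\end{lemma}

\begin{proof}
Write the residues modulo $pr$ as $ar+bp$, with $a$ modulo $p$ and $b$ modulo $r$. This gives $\varepsilon(\chi\psi_r)=\chi(r)\psi_r(p)\varepsilon(\chi)\varepsilon(\psi_r)$. Now take cubes and use $\psi_r(p)^3=1$.
\end{proof}

We also recall the classical large sieve inequality \cite[Theorem 7.13]{IK}. For any complex numbers $a_m$,
\begin{align}
\label{ls}
\sum_{q\leq Q}\;\sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Bigl|\sum_{m\leq M}a_m\bar\chi(m)\Bigr|^2\leq(Q^2+M)\sum_{m\leq M}|a_m|^2.
\end{align}

%=====================================================================
\section{The first term}

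\begin{lemma}
\label{lem-f}
We have $\mathfrak F\to\lambda(\ell)/\sqrt\ell$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $(\ell,pr)=1$, the terms of \eqref{f} with $n=\ell$ contribute $\lambda(\ell)/\sqrt\ell$ times an average of the numbers $V(\ell X/(pr)^3)$. The arguments of $V$ here are at most $\ell R^{-16}$, so this average tends to $1$ by \eqref{vw}.

For $n\neq\ell$ we first sum over the characters modulo $p$, and then take absolute values. By Lemma~\ref{lem-orth} and the boundedness of $V$, these terms contribute
$$
\ll\frac{P}{|\mathcal X|}\sum_{n\leq N}\frac{|\lambda(n)|}{\sqrt n}\ll\frac{\log R}{P}\sqrt{N\log N}\ll\Bigl(\frac{\log R}{R}\Bigr)^{3/2}.
$$
The middle step uses \eqref{size}, the Cauchy inequality and \eqref{rs}. The right hand side tends to zero.
\end{proof}

%=====================================================================
\section{The second term}

\begin{lemma}
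\label{lem-s}
We have $\mathfrak S\ll 2^{-k/2}\log R$.
\end{lemma}

\begin{proof}
Because of the factor $\bar\psi_r(n\ell)$, only the pairs $n\leq N$, $r\mid R$ with $n$ coprime to $r$ contribute to \eqref{s}. To such a pair we attach the integer
$$
m=n(R/r)^3\leq NR^3=P^2.
$$
Different pairs give different integers, since $n/r^3$ is the fraction $m/R^3$ in lowest terms. We may therefore define
$$
a_m=\frac{\overline{\lambda(n)}}{\sqrt n}\,\varepsilon(\psi_r)^3\,\bar\psi_r(n\ell)\,W\Bigl(\frac nX\Bigr)
$$
when $m$ comes from the pair $n$, $r$, and $a_m=0$ when it comes from no pair. These numbers do not depend on $\chi$ or on $p$. As $R$ has $2^k$ divisors, \eqref{rs} and \eqref{vw} give
\begin{align}
\label{norm}
\sum_{m\leq P^2}|a_m|^2\ll 2^k\sum_{n\leq N}\frac{|\lambda(n)|^2}{n}\ll 2^k\log R.
\end{align}
Since $p\nmid R$, we have $\chi(r)^3\bar\chi(n)=\chi(R)^3\bar\chi(m)$. So Lemma~\ref{lem-root} turns \eqref{s} into
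$$
\mathfrak S=\frac{1}{2^k|\mathcal X|}\sum_{\chi\in\mathcal X}\varepsilon(\chi)^3\chi(R)^3\bar\chi(\ell)\sum_{m\leq P^2}a_m\bar\chi(m).
$$
The factor in front of the inner sum has absolute value $1$. We apply the Cauchy inequality, then \eqref{ls} with $Q=2P$ and $M=P^2$, and finally \eqref{size} and \eqref{norm}. This gives
\[
|\mathfrak S|^2\leq\frac{1}{4^k|\mathcal X|}\sum_{\chi\in\mathcal X}\Bigl|\sum_{m\leq P^2}a_m\bar\chi(m)\Bigr|^2\leq\frac{5P^2}{4^k|\mathcal X|}\sum_{m\leq P^2}|a_m|^2\ll\frac{(\log R)^2}{2^k}.\qedhere
\]
\end{proof}

%=====================================================================
\section{Conclusion}

For large $x$ there are $\gg x/\log x$ primes up to $x$ which are $1\bmod 3$. So for large $k$ every prime factor of $R$ is at most $k^2$, and $\log R\leq 2k\log k$. Lemma~\ref{lem-s} now gives
$$
\mathfrak S\ll 2^{-k/2}\,k\log k,
$$
which tends to zero. Together with \eqref{split} and Lemma~\ref{lem-f}, this proves Proposition~\ref{prop}, and with it Theorem~\ref{mthm}.

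%=====================================================================
\end{document}
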